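# Convolutional Codes Close to the Maximum Distance Profile Need Large Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum distance profile (MDP) convolutional codes of rate $k/n$ tolerate $n-k$ erasures per time step in a sliding window. This paper studies the field size needed to tolerate $n-k-\varepsilon$ erasures per step in windows of every length. Random codes achieve this over fields of size $2^{O(1/\varepsilon)}$.

It is shown that every linear code, time-invariant or not, needs a field of size $2^{\Omega(1/(\varepsilon\log(1/\varepsilon)))}$. Over a smaller field $\mathbb F_q$, a failure already occurs in a window of at most $(\ln q)^7$ steps. For arbitrary nonlinear tree codes, an alphabet of size $\exp(\varepsilon^{-1/8})$ is shown to be necessary. Block codes, in contrast, come equally close to the Singleton bound over fields of size $O(\varepsilon^{-2})$.

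## I. Introduction

A receiver that loses packets and cannot wait for retransmission has to rebuild them from the packets that follow. Tomás, Rosenthal and Smarandache [1] showed that the MDP convolutional codes of [2], [3] are well suited to this task. Their decoder can choose its window, and in each admissible window it tolerates a fraction $(n-k)/n$ of erasures.

The price is the size of the field. For fixed $n$ and $k$, the general existence results [4], [5] use fields that are exponentially large in the degree of the code. Chen [6], building on [7], gives a lower bound $\Omega_L(n^{L-1})$ for MDP codes with fixed profile length $L$. Pudlák [9] raised the corresponding question for the tree codes of Schulman [8]. All of this concerns codes that meet the column distance bound exactly.

In applications it would be enough to come close. For block codes, coming close is cheap: algebraic geometry codes are within $\varepsilon$ of the Singleton bound over fields of size $O(\varepsilon^{-2})$ [14], whereas random codes need $2^{\Theta(1/\varepsilon)}$. It is natural to hope for a similar saving with sliding windows. Trellis codes with a near-optimal profile over alphabets of constant size were constructed in [10], and explicit asymptotically good tree codes in [11], [12]. A barrier for a restricted class of tree codes appears in [13].

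In this paper we show that no such saving is possible. For linear codes, Theorem 3.1 determines the logarithm of the necessary field size up to a factor $O(\log(1/\varepsilon))$. It allows arbitrary time variation and unbounded memory. It also bounds the length of the offending window by a power of $\log q$, so it applies to codes of finite degree. Theorem 6.1 rules out polynomial alphabets for all tree codes, with no algebraic assumption. A comparable separation from algebraic geometry codes is known for list decoding [15], where the obstruction involves three or more codewords. Here it involves only two.

The proofs construct two close codewords from left to right. A second moment argument, of the kind used in [7], [6], gains an extra agreement whenever the next syndrome is nearly uniform. The main work is to keep later syndromes nearly uniform while such gains are being made.

Section II collects definitions and tools. Section III states the result for linear codes and reduces it to two propositions, which are proved in Sections IV and V. Section VI treats nonlinear codes. Section VII compares the bounds with random convolutional codes and with block codes.

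## II. Preliminaries

Throughout, $n>k\ge1$ are fixed, $k_0=\min\{k,n-k\}$, the alphabet $\Sigma$ has $q$ elements, and $\beta=\ln q$. Entropies use natural logarithms. "Large $q$" means large in terms of $n$ and $k$.

### A. Tree codes and the erasure channel

An **$(n,k)$ tree code** of length $T$ is a nonempty set $\mathcal C\subseteq(\Sigma^n)^T$ in which every prefix of fewer than $T$ blocks can be continued by exactly $q^k$ blocks. It is **linear** if $\Sigma=\mathbb F_q$ and $\mathcal C$ is a subspace. The first $T$ blocks of a convolutional code whose generator matrix has $G_0$ of full rank form a linear tree code. The same holds for time-varying codes.

Take two codewords that first differ in block $i$, and count the positions where they agree in blocks $i,\dots,i+\ell-1$.

- The code has **gap at most $\varepsilon$** if this count is always at most $(k+\varepsilon)\ell$.
- It has **defect at most $\Delta$**, for an integer $\Delta\ge0$, if the count is always at most $k\ell-1+\Delta$.

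For a convolutional code, gap at most $\varepsilon$ means $d_j^c\ge(n-k-\varepsilon)(j+1)$ for all $j<T$. MDP codes have defect $0$ up to their profile length. A code with gap at most $\varepsilon$ has defect at most $\lfloor\varepsilon\ell\rfloor+1$ inside any $\ell$ consecutive blocks.

On the erasure channel, gap at most $\varepsilon$ says the following. If the past is known and fewer than $(n-k-\varepsilon)\ell$ symbols of the next $\ell$ blocks are erased, then the first of these blocks can be recovered.

### B. Windows and frames

Blocks are numbered from $0$, and $[t,u)$ denotes the set of positions in blocks $t,\dots,u-1$. Consider a random prefix of $t$ blocks, and let $Y$ be a uniformly random codeword extending it. For a set $S$ of later positions, put
$$f_S(y)=q^{|S|}\Pr[Y_S=y].$$
Averaging $f_{S\cup A}$ over the coordinates in $A\setminus S$ gives $f_S$. In particular $f_{S\cup\{a\}}\le qf_S$. Summing over the support of $Y$ gives
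$$\mathbb E\,\frac{f_S(Y)}{f_{S\cup S'}(Y)}\le1,\qquad \mathbb E\,\frac{f_S(Y)f_{S'}(Y)}{f_{S\cap S'}(Y)f_{S\cup S'}(Y)}\le1. \tag{1}$$
The **surplus** of $S$, seen from time $t$, is
$$\kappa(S)=\max_{j\ge0}\bigl(|S\cap[t,t+j)|-kj\bigr)\ge0 .$$

For a linear code, $\mathcal C_t$ is the subcode vanishing before block $t$. The words *rank*, *independent* and *span*, applied to positions, refer to the coordinate functionals on $\mathcal C_t$.

**Lemma 2.1.** *Suppose that the defect inside $[t,u)$ is at most $\Delta$, and let $S\subseteq[t,u)$. Then $f_S\le q^{\kappa(S)+\Delta}$. For a linear code, $S$ has rank at least $|S|-\kappa(S)-\Delta$.*

*Proof.* We may fix the prefix. Put $\ell=u-t$. Deleting the $\kappa(S)$ earliest positions of $S$ leaves a set $S'$ of surplus $0$. Add the latest unused positions of $[t,u)$ until there are $k\ell$ positions. The surplus is still $0$, so for every $j$ the last $j$ blocks contain at least $kj$ chosen positions. Now add the $\Delta$ latest unused positions, or all of them if fewer remain.

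Suppose two continuations agree on the chosen positions and first differ in block $i<u$. Block $i$ contains an unused position, so the $\Delta$ extra positions lie in $[i,u)$. The two words then agree in at least $k(u-i)+\Delta$ positions of $[i,u)$, which is impossible.

Hence at most $q^{k\ell+\Delta-|S'|}$ of the $q^{k\ell}$ continuations take prescribed values on $S'$. This proves the first claim. The second is the case of the zero prefix. ∎

Let $m$ and $N$ be multiples of $k(n-k)$. An **$(m,N)$-frame** consists of $m/k$ unused blocks followed by $N/(n-k)$ further blocks. In these further blocks, the first $k$ positions of each block form the **fixed set** $F$. The other $N$ positions form the **pool** $P$. If the frame has $\ell$ blocks, then $k\ell=|F|+m$. For $A\subseteq P$ and $S$ after the frame,
$$\kappa(F\cup A\cup S)\le\max\{0,\ |A|-m+\kappa(S)\}. \tag{2}$$
The left side is seen from the start of the frame, and $\kappa(S)$ from its end.

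### C. Auxiliary results

We use three published inequalities. Write $\mathrm D$ for relative entropy and $\mathrm h(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$.

**(I)** [16] Let $1<p\le2$, and let $f\ge0$ be a function of $\rho$ independent variables. If $\mathbb E_i$ averages over the $i$-th variable, then
$$\sum_{i=1}^\rho\mathbb E(\mathbb E_if)^p\le(\rho-1)\,\mathbb Ef^p+(\mathbb Ef)^p .$$

**(II)** [17] Let $\upsilon$ be the uniform law on a product of $s$ finite sets, and let $\psi$ be $1$-Lipschitz for the Hamming distance. Every law $\mu$ satisfies
$$|\mathbb E_\mu\psi-\mathbb E_\upsilon\psi|\le\sqrt{s\,\mathrm D(\mu\|\upsilon)/2}.$$

**(III)** [18] One has $\mathrm h(\mu,\nu)^2\le\mathrm D(\mu\|\nu)$. If $\mu\le q\nu$, then $\mathrm D(\mu\|\nu)\le(2+\beta)\,\mathrm h(\mu,\nu)^2$.

The next lemma adapts the greedy orientation of one-inclusion hypergraphs from learning theory [19], [20]. A *line* in $\Sigma^A$ is obtained by fixing all coordinates but one.

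**Lemma 2.2.** *Let $G\subseteq\Sigma^A$, $j\ge1$, $|A|\ge4j$ and $R>0$. Suppose that fixing all but $j$ coordinates always leaves fewer than $(R/4)^j$ points of $G$. Then each line can be given a list of at most $R$ of its points, so that every $y\in G$ is listed on at least half of the lines through it.*

*Proof.* We claim that every nonempty $G'\subseteq G$ has a point for which at least half of the lines through it contain at most $R$ points of $G'$.

Suppose not. Start at a point of $G'$ and make $j$ moves inside $G'$ along lines of distinct directions, allowing a move to stay in place. At each move there are at least $|A|/2-j\ge|A|/4$ directions with more than $R$ destinations. A walk is determined by its directions and its endpoint. So one of the at most $|A|^j$ sequences of directions has at least $(R/4)^j$ endpoints, contrary to the hypothesis.

Now remove such points one at a time. On each line, list the last $\lfloor R\rfloor$ points of $G$ to be removed, or all of them if there are fewer. ∎

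## III. The recovering rate of linear codes

**Theorem 3.1.** *There is an absolute constant $c>0$ with the following property. For large $q$, no linear $(n,k)$ tree code over $\mathbb F_q$ of length at least $(\ln q)^7$ has gap at most*
$$\varepsilon=\frac{c\,\min\{k,n-k\}}{\ln q\,\ln\ln q}.$$
*In particular, every $(n,k)$ convolutional code over $\mathbb F_q$ with $G_0$ of full rank has some $j<(\ln q)^7$ with $d_j^c<(n-k-\varepsilon)(j+1)$.*

Until the end of Section V, suppose that such a code exists. We will build a random codeword with more than $k+\varepsilon$ zeros per block. Put
$$w=\lceil\beta^5\rceil,\qquad \alpha=1/w,\qquad K=\lceil4w\ln\beta\rceil,\qquad \varphi(y)=400\,w\,(3/2)^{y/w}.$$
For large $q$,
$$\varphi(y)\ge\beta(y+1)\ \ (y\ge K),\qquad \varphi'(y)\le\beta^{1.7},\ \ \varphi''(y)\le\beta^{1.7}/w\ \ (y\le K+w). \tag{3}$$

We measure the distance of $Y_S$ from uniformity by
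$$M(S)=q^{-|S|}\sum_yf_S(y)^{1+\alpha}=\mathbb E\,f_S(Y)^\alpha .$$
The first expression also makes sense when the law of the prefix is replaced by a measure of smaller total mass. In either case,
$$M(S)\le M(S\cup\{a\})\le q^\alpha M(S).$$

**Definition 3.2.** A random prefix of $t$ blocks is **$x$-spread**, where $x\ge0$, if for all $u\ge t$ and all $S\subseteq[t,u)$,
$$M(S)\le\exp\bigl(\alpha\,[\varphi(\kappa(S))+x+4\varepsilon\beta(u-t)]\bigr). \tag{4}$$

By Lemma 2.1, every random prefix satisfies
$$\ln f_S\le\beta(\kappa(S)+1)+\varepsilon\beta(u-t). \tag{5}$$
So (4) is automatic when $\kappa(S)\ge K$.

Prefixes will be continued as follows. Let $W$ be an independent set of positions in the next $\ell$ blocks. To **force zeros on $W$** means to choose these blocks uniformly among the continuations that vanish on $W$. The vector $Y_W$ is uniform and independent of the prefix, and the law of $Y$ is invariant under adding words of $\mathcal C_t$. Therefore, for $S$ after these $\ell$ blocks, the new density and moment are
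$$f'_S(y)=f_{S\cup W}(y,0),\qquad M'(S)=M(S\cup W). \tag{6}$$

**Proposition 3.3.** *There are absolute integer constants $\rho$ and $B$ such that a $0$-spread prefix can be continued by $\ell\le2\rho w/k_0$ blocks to a $Bw$-spread prefix. The expected number of zeros in the new blocks is at least $k\ell+w/(12\rho\beta)$.*

**Proposition 3.4.** *Let $g=\lfloor w/(48\rho B\beta)\rfloor$, and let $c$ be small enough. For $x\ge w$, an $x$-spread prefix can be continued by $\ell=O(K/k_0)$ blocks to an $(x-w)$-spread prefix. The new blocks contain at least $k\ell-2g$ zeros. The implied constant is absolute.*

In both propositions, $\ell$ is not random.

*Proof of Theorem 3.1.* Start with a uniformly random prefix of $t_0=\lceil K/k\rceil$ blocks. A later set with $\kappa(S)<K$ has surplus $0$ when seen from time $0$. Applying (5) from time $0$ gives
$$\ln f_S\le\beta+\varepsilon\beta u\le2w+\varepsilon\beta(u-t_0).$$
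So this prefix is $0$-spread.

A *cycle* consists of one application of Proposition 3.3 followed by $B$ applications of Proposition 3.4. It returns a $0$-spread prefix and uses at most $C_0w\ln\beta/k_0$ blocks, with $C_0$ absolute. Its expected number of zeros exceeds $k$ per block by at least
$$\frac{w}{12\rho\beta}-2Bg\ge\frac{w}{24\rho\beta}.$$
Run $Q=\lceil\beta^{3/2}\rceil$ cycles. The total number of blocks is
$$T'\le2QC_0w\ln\beta/k_0\le\beta^7 .$$

The initial prefix is zero with probability at most $q^{-K}$. Otherwise the gap condition allows at most $(k+\varepsilon)T'$ zeros in $[t_0,T')$. Hence
$$k(T'-t_0)+\frac{Qw}{24\rho\beta}\le(k+\varepsilon)T'+nT'q^{-K}.$$
Since $kt_0=o(Qw/\beta)$, this gives $\varepsilon\ge k_0/(96\rho C_0\,\beta\ln\beta)$ for large $q$. This is a contradiction if $c$ is small. ∎

## IV. Gaining zeros

This section proves Proposition 3.3. Let $\rho$ be a large absolute constant, and let $r\in[\beta,2\beta]$ be a multiple of $k(n-k)$. We use $s=\lfloor w/r\rfloor$ consecutive $((\rho-1)r,\rho r)$-frames. Each has $\ell_1\le2\rho r/k_0$ blocks. Since $\varepsilon\ell_1<1$, the defect inside a frame is at most $1$.

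### A. One frame

Call a set of $k\ell_1$ independent positions of the frame an *information set*. By Lemma 2.1, $F\cup P$ has rank at least $k\ell_1-1$. Add at most one position to obtain a set $J$ that contains an information set.

Let $V$ be the quotient of $\mathbb F_q^J$ by the projection of $\mathcal C_t$. Its dimension is $r$ or $r+1$. The *column* of $a\in J$ is the image in $V$ of the corresponding unit vector. A subset of $J$ indexes a basis of $V$ exactly when its complement in $J$ is an information set. The prefix determines the class $v\in V$ of $Y_J$, which we call its *syndrome*.

If $\Omega\subseteq P$ and $|\Omega|\le r$, then $F\cup(P\setminus\Omega)$ has rank at least $k\ell_1-1$. So the columns of $\Omega$ span a space of dimension at least $|\Omega|-1$. Taking $|\Omega|=r-2$, such a span has codimension at most $4$ and contains at most $r-1$ pool columns. There are therefore at least $\rho^{r-2}/r$ different spans of this kind.

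Choose a basis of such a span from its columns, and complete it to a basis of $V$ with at most four more columns. Omitting one added column at a time gives at most four hyperplanes whose intersection is the span. Thus at least $(\rho^{r-2}/r)^{1/4}$ different hyperplanes arise.

Fix a family $\mathcal H$ of $\lceil\rho^{r/5}\rceil$ of them. Each $H\in\mathcal H$ comes with a column basis $B_H$ of $V$, all but one member of which span $H$. Moreover $B_H$ has at least $r-3$ elements in some $r$-set $\Omega_1\subseteq P$.

Extend $\Omega_1$ to a partition $P=\Omega_1\cup\dots\cup\Omega_\rho$ into $r$-sets. Put $W_{H,1}=J\setminus B_H$. For $i>1$, let $W_{H,i}\subseteq J$ be an information set containing a maximal independent subset of $F\cup(P\setminus\Omega_i)$. For every $i$,
$$W_{H,i}\text{ has at most four positions outside }F\cup(P\setminus\Omega_i). \tag{7}$$

The prefix is continued by the following rule.

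1. If $v$ lies in a member of $\mathcal H$, call the frame *successful* and let $H$ be the first such member. Otherwise let $H$ be the first member of $\mathcal H$.
2. Choose $i\in\{1,\dots,\rho\}$ uniformly and independently.
3. Force zeros on $W_{H,i}$.

This always produces $k\ell_1$ zeros. If the frame is successful and $i=1$, there is one more, at the member of $B_H$ not needed to span $H$. The other values of $i$ gain nothing. They are included so that (I) can control the effect of choosing $H$ as a function of the prefix.

### B. The effect on later windows

Split the law of the prefix into parts according to $H$, with moments $M_H$. Then $\sum_HM_H\le M$. For $S$ after the frame, convexity, (6) and (7) give
$$M'(S)\le(|\mathcal H|q^4)^\alpha\sum_H\frac1\rho\sum_iM_H\bigl(S\cup F\cup(P\setminus\Omega_i)\bigr).$$
For each $H$, apply (I) to the $\rho$ groups of coordinates $\Omega_i$, with the values on $S\cup F$ fixed. Summing over $H$,
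$$M'(S)\le(|\mathcal H|q^4)^\alpha\Bigl[\Bigl(1-\frac1\rho\Bigr)M(S\cup F\cup P)+\frac1\rho M(S\cup F)\Bigr]. \tag{8}$$

Let $\kappa=\kappa(S)<K$. Let $\xi$ equal $r$ with probability $1-1/\rho$ and $-(\rho-1)r$ otherwise, so that $\mathbb E\xi=0$. By (2), the two sets in (8) have surplus at most $\max\{0,\kappa+\xi\}$, for the respective values of $\xi$.

We have $\varphi'\le400$ on the negative axis. With (3) and Taylor's formula this gives
$$\varphi(\max\{0,\kappa+\xi\})\le\varphi(\kappa)+\varphi'(\kappa)\xi+400\rho r+1 .$$
Hoeffding's lemma and (3) give
$$\mathbb E\exp(\alpha\varphi'(\kappa)\xi)\le\exp(\alpha^2\beta^{3.4}\rho^2r^2/8)\le\exp(\alpha r).$$
The last term of (4) changes by $4\varepsilon\beta\ell_1\le4r$, and $\ln(|\mathcal H|q^4)=O(r\ln\rho)$. Thus one frame turns an $x$-spread prefix into an $(x+Br)$-spread prefix, for an integer $B$ depending only on $\rho$. After $s$ frames the prefix is $Bw$-spread.

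### C. The number of successful frames

Let $J_1,\dots,J_s$ be the sets $J$ of the frames, and let $J^*$ be their union. Let $Y$ extend the original $0$-spread prefix. The process can be run on $Y$: in each frame, subtract a codeword that vanishes before the frame and agrees with the current word on $W_{H,i}$. Choose this codeword by a fixed rule. The sequence of syndromes is then a function of $Y_{J^*}$ and the random indices $i$.

Evaluate the same function on a uniformly random word of $\mathbb F_q^{J^*}$. Each syndrome is then uniform and independent of everything before it. For a uniform $v$, the events $v\in H$ are pairwise independent with probability $1/q$. By Chebyshev's inequality, a frame fails with probability at most $q/|\mathcal H|$. If $\rho$ is large enough, at least half of the frames fail with probability at most
$$2^s(q/|\mathcal H|)^{s/2}\le\exp(-1000w).$$

Since $\kappa(J^*)\le s(r+1)\le2w$ and $\varepsilon\beta s\ell_1\le w$, (4) gives $M(J^*)\le\exp(904)$. By Hölder's inequality, the probability of the same event for the actual $Y$ is at most
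$$\exp\Bigl(\frac{904-1000\,\alpha w}{1+\alpha}\Bigr)\le\frac12 .$$
So at least $s/4$ frames succeed in expectation. Each gives an extra zero with probability $1/\rho$, and $s\ge w/(3\beta)$. This proves Proposition 3.3. ∎

## V. Restoring uniformity

This section proves Proposition 3.4. Put $\Gamma=2^{100}$, and let $m\in[8K,9K]$ be a multiple of $k(n-k)$. We use one $(m,\Gamma m)$-frame, starting at time $t$, with $\ell\le18\Gamma K/k_0$ blocks. Put
$$d=\lfloor\varepsilon\ell\rfloor+1,\qquad h=\lceil\beta^2\rceil,\qquad m'=m-g .$$
For small $c$ and large $q$,
$$d\le g/2,\qquad h\le g/2,\qquad 2d\beta\le w,\qquad 4\varepsilon\beta\ell\le w. \tag{9}$$

Let $z=(z_1,z_2,\dots)$ be a uniformly random ordering of the pool, independent of $Y$. Put $A_i=\{z_1,\dots,z_i\}$ and $Z=A_{m'}$. Let $W$ be a maximal independent subset of $F\cup Z$, chosen as a function of $Z$. We force zeros on $W$. By Lemma 2.1, $W$ omits at most $d$ positions of $F\cup Z$, so $|W|\ge k\ell-2g$.

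Fix $S\subseteq[t+\ell,u)$ with $\kappa=\kappa(S)<K$, and put $\lambda=\varepsilon\beta(u-t)$. By (9), it suffices to prove
$$M'(S)\le\exp\bigl(\alpha[\varphi(\kappa)+x+4\lambda-2w]\bigr). \tag{10}$$

### A. A likelihood bound

Given $Y$ and $z$, choose $X$ uniformly among the words of $\mathcal C_t$ with $X_W=Y_W$. Then $Y-X$ is a uniform extension of the new prefix. Define
$$\iota(A)=\ln f_{S\cup F\cup A}(Y)\quad(A\subseteq P),\qquad \iota'=\ln f'_S(Y-X).$$
Thus $M'(S)=\mathbb E\exp(\alpha\iota')$.

Compare the law of $(z,X,Y_S)$ with the law under which all three are uniform and independent. The likelihood ratio is $\Lambda=f_{S\cup W}(Y_S,X_W)$. By (6), its average over all orderings, with $X$ and $Y_S$ fixed, is $\exp(\iota')$.

Call a function $\tau(z,X,Y_S)\ge0$ a *test* if its average over all orderings is always at most $1$. Any test satisfies $\mathbb E[\tau\exp(\iota')/\Lambda]\le1$. At the actual point, $\Lambda=f_{S\cup W}(Y)$. So Markov's inequality and (1) give
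$$\iota'\le\iota(Z)+2w-\ln\tau \tag{11}$$
with probability at least $1-2\exp(-w)$. The constant $\tau=1$ is a test.

Put $A^-=A_{m'-w}$, $A^+=A_{m'+w}$ and
$$\theta=(\kappa+1)\ln\Gamma+\beta+\lambda .$$
We distinguish two cases according to the size of $\iota(A^-)$.

### B. The case $\iota(A^-)>\theta+w$

We construct a test that is large in this case.

*Lists.* Let $A\subseteq P$ with $m'-w\le|A|\le m$, and fix values on $S\cup F$. Let $G_A\subseteq\mathbb F_q^A$ be the set where $\ln f_{S\cup F\cup A}>\theta$.

By (2), deleting any $\kappa+1$ positions of $A$ leaves surplus $0$. By (5), the average of $f_{S\cup F\cup A}$ over these coordinates is at most $\exp(\beta+\lambda)$. So each such fibre contains fewer than $(q/\Gamma)^{\kappa+1}$ points of $G_A$. Since $|A|\ge4(\kappa+1)$, Lemma 2.2 supplies lists of size at most $4q/\Gamma$.

For a word $y$ on $S\cup F\cup P$ and $m'-w<i\le m'$, define the *candidate set* $C_i(y)$. It consists of those $a\in P\setminus A_{i-1}$ for which $y_a$ is in the list for $G_{A_{i-1}\cup\{a\}}$ in direction $a$. This list depends on $y$ only through its values on $S\cup F\cup A_{i-1}$. Put
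$$\tau_y=\prod_{i=m'-w+1}^{m'}\Bigl(\frac12+\frac12\,\mathbf 1[z_i\in C_i(y)]\,\frac{\Gamma m-i+1}{|C_i(y)|}\Bigr),$$
where the second summand is $0$ if $C_i(y)$ is empty. For fixed $y$, each factor has conditional mean at most $1$ given $z_1,\dots,z_{i-1}$.

Let $\tau$ be the average of $\tau_y$ over all words obtained from $(Y_S,X_{F\cup P})$ by changing at most $d$ coordinates in $F\cup P$. Then $\tau$ is a test. There are at most $(q|F\cup P|)^d\le\exp(w)$ such words. One of them is the word $y^*$ that equals $Y$ on $S\cup F\cup Z$ and $X$ on $P\setminus Z$. Hence
$$\ln\tau\ge\ln\tau_{y^*}-w .$$

*Many of the $z_i$ are candidates.* Condition on $Y$ and on $z_{i+1},z_{i+2},\dots$. Then $z_i$ is uniform in $A_i$. If $\iota(A_i)>\theta$, Lemma 2.2 shows that $z_i\in C_i(y^*)$ with probability at least $1/2$.

Apply Azuma's inequality in reverse order. Except with probability $\exp(-w/8)$, at least $w/4$ of the $w$ indices satisfy $z_i\in C_i(y^*)$ or $\iota(A_i)\le\theta$. By (1), except with probability $w\exp(-w)$, all these indices satisfy $\iota(A_i)\ge\iota(A^-)-w$. In the present case this excludes $\iota(A_i)\le\theta$.

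*There are few candidates.* Condition on $Y$ and $z$, which fixes the lists. Let $N_i=|C_i(y^*)\setminus Z|$.

The set $F\cup Z$ together with fewer than $h$ further pool positions has rank less than $k\ell-g+h\le k\ell-d$. By Lemma 2.1, it spans fewer than $m$ pool positions. At a position $a$ outside this span, $X_a$ is uniform given the values of $X$ on the set. So it lies in its list with probability at most $4/\Gamma$.

Expanding $N_i^h$ as a sum over $h$-tuples, and choosing one position at a time, we obtain
$$\mathbb E N_i^h\le\bigl(m+\Gamma m\cdot4/\Gamma\bigr)^h=(5m)^h .$$
Except with probability $w3^{-h}$, every $C_i(y^*)$ therefore has at most $15m+w\le16m$ elements.

Outside the exceptional events, in the present case,
$$\ln\tau\ge\frac w4\ln\frac{\Gamma-1}{32}-w\ln2-w\ge10w .$$
Thus (11) gives
$$\iota'\le\iota(Z)-8w. \tag{12}$$

### C. The case $\iota(A^-)\le\theta+w$

Condition on $A^-$ and on the unordered pairs $\{z_{m'-w+i},z_{m'+i}\}$, $1\le i\le w$. Then $Z\setminus A^-$ is a uniformly random transversal of these pairs, independent of $Y$.

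Use (1) with a union bound over the $4^w$ pairs of transversals $U,U'$. Except with probability $2\exp(-w)$, all such pairs satisfy
$$\iota(A^-\cup U)+\iota(A^-\cup U')\le\iota\bigl(A^-\cup(U\cap U')\bigr)+\iota(A^+)+6w .$$
Also $\iota(A^-\cup(U\cap U'))\le\iota(A^-)+\beta|U\cap U'|$.

Fix $Y$ for which these inequalities hold. Let $\mathcal A$ be the set of transversals with
$$2\iota(A^-\cup U)>\iota(A^-)+\iota(A^+)+7w .$$
Any two members of $\mathcal A$ share more than $w/\beta$ elements. So, in the cube $\{0,1\}^w$, the set $\mathcal A$ is at distance more than $w/\beta$ from its antipodal image. Apply (II) to the distance from $\mathcal A$ and to the uniform laws on these two sets. It follows that $\mathcal A$ has measure at most $\exp(-w/(2\beta^2))$.

Outside the exceptional events, (11) with $\tau=1$ now gives, in the present case,
$$\iota'\le\tfrac12\theta+\tfrac12\iota(A^+)+6w. \tag{13}$$

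### D. Combining the cases

For large $q$, all exceptional events together have probability at most $\exp(-\beta^2)$. By (5), their contribution to $M'(S)$ is at most
$$\exp\bigl(-\beta^2+\alpha\beta(K+1)+\alpha\lambda\bigr)\le\exp(\alpha\lambda).$$

By (2), (4) and $\varphi(\kappa+w)=\frac32\varphi(\kappa)$,
$$\mathbb E\,e^{\alpha\iota(Z)}\le e^{\alpha[\varphi(\kappa)+x+4\lambda]},\qquad \mathbb E\,e^{\alpha\iota(A^+)}\le e^{\alpha[\frac32\varphi(\kappa)+x+4\lambda]} .$$
So case (12) contributes at most $\exp(\alpha[\varphi(\kappa)+x+4\lambda-8w])$.

We have $\theta\le70\kappa+\lambda+2w$. By the Cauchy–Schwarz inequality, case (13) contributes at most
$$\exp\bigl(\alpha[\tfrac34\varphi(\kappa)+35\kappa+7w+\tfrac12x+\tfrac52\lambda]\bigr).$$

Since $\varphi(\kappa)/4\ge100w+40\kappa$, each of the three contributions is at most $\exp(\alpha[\varphi(\kappa)+x+4\lambda-4w])$. Finally $3\le\exp(2\alpha w)$, so (10) holds. This completes the proofs of Proposition 3.4 and Theorem 3.1. ∎

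## VI. Nonlinear codes

Without linearity, a prescribed pattern of agreements need not be realizable from a given pair of prefixes. We avoid this difficulty by drawing the two codewords as conditionally independent copies, and by gaining agreements only once, at the end. In this section $C$ denotes constants that depend only on $n$ and $k$.

**Theorem 6.1.** *For large $q$, every $(n,k)$ tree code over an alphabet of size $q$ with defect at most $\Delta$ has length at most $C(1+\Delta\beta^4)\beta^3\ln^2\beta$.*

*Proof.* Let $C_1$ be large in terms of $n$ and $k$. Put
$$p=\lceil C_1\beta\ln\beta\rceil,\qquad g=\lceil C_1(1+\Delta\beta^4)\rceil .$$
Let $b$ be the least multiple of $k(n-k)$ with $b\ge10pg\beta$, and put $m=16b$. Suppose the code has room for $p$ frames of type $(m,2m)$ followed by one $(b,16b)$-frame. These occupy at most $Cpb$ blocks, so it suffices to reach a contradiction.

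Let $S=F\cup P$ consist of the fixed set and the pool of the last frame. Then $\kappa(S)=15b$ and $|S|\le Cb$.

In frame $l\le p$, with fixed set $F_l$, choose a uniformly random sequence $Z_l$ of $m-g$ distinct pool positions. Make these choices independently. Let $D_l=F_l\cup Z_l$, let $D$ be the union of the $D_l$, and let $Z=(Z_1,\dots,Z_p)$.

Let $Y$ be an independent uniform codeword. Choose $X$ uniformly among the prefixes, through frame $p$, that agree with $Y$ on $D$. Then $X$ is a uniform prefix, independent of $Z$. Write $X_{<l}$ for its part before frame $l$. We will use the following property:

$(*)$ Given $(Y,Z,X_{<l})$, the law of the rest of $X$ depends only on $X_{<l}$, $Z_{\ge l}$ and $Y_{D_{\ge l}}$.

Define
$$\delta_l=|S|\beta-H(Y_S\mid X,Z_{>l}),\qquad I_l=\delta_{l-1}-\delta_l=I(Z_l;X,Y_S\mid Z_{>l}).$$
We first show that $\delta_p$ is small.

*Step 1: a chain rule.* Fix $l$ and write $Z_l=(z_1,\dots,z_{m-g})$. Let $\Xi_i$ consist of $X_{<l}$, $Z_{>l}$, $z_1,\dots,z_i$, and the values of $X$ on $F_l\cup D_{>l}\cup\{z_1,\dots,z_i\}$. For $0\le i<m-g$, put
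$$\gamma_i=I(z_{i+1};X,Y_S\mid Z_{>l},z_{\le i}),\qquad s_i=\beta-H(X_{z_{i+1}}\mid\Xi_i,z_{i+1},Y_S).$$
Then $\sum_i\gamma_i=I_l$, and
$$H(Y_S\mid\Xi_i)-H(Y_S\mid\Xi_{i+1})\le\gamma_i+s_i .$$
By $(*)$, $H(Y_S\mid\Xi_{m-g})=|S|\beta-\delta_{l-1}$.

At the other end of the chain, $F_l\cup D_{>l}\cup S$ has surplus $0$ by (2). Lemma 2.1 therefore gives
$$H(Y_S\mid Z,Y_{<l},Y_{F_l\cup D_{>l}})\ge(|S|-\Delta)\beta .$$
Conditioning also on $X_{<l}$ lowers this entropy by at most
$$I(X_{<l};Y\mid Z,Y_{<l})\le I(X_{<l};Y\mid Z,Y_{D_{<l}})=I(X_{<l};X_{D_{\ge l}}\mid Z,X_{D_{<l}})\le\Delta\beta .$$
The equality holds because $X$ and $Y$ are independent given $(Z,Y_D)$. The last inequality is Lemma 2.1 for $D_{\ge l}$. Hence $H(Y_S\mid\Xi_0)\ge(|S|-2\Delta)\beta$, and
$$\delta_{l-1}\le2\Delta\beta+I_l+\sum_is_i. \tag{14}$$

*Step 2: bounding $s_i$.* Fix $Z_{>l}$, $z_{\le i}$ and an unused pool position $a$. Let $\mu_a$ and $\nu_a$ be the laws of $((\Xi_i,Y_S),X_a)$ given $a\in Z_l$ and given $a\notin Z_l$, respectively. By symmetry, $\mu_a$ is also the law given $z_{i+1}=a$. The unconditional law is $\pi\mu_a+(1-\pi)\nu_a$, where $\pi\le1/2$.

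For $x,y\ge0$ one has
$$\bigl|\sqrt x-\sqrt{\pi x+(1-\pi)y}\bigr|\ge\bigl|\sqrt x-\sqrt y\bigr|/4 .$$
So data processing and (III) give
$$\mathbb E\,\mathrm h(\mu_a,\nu_a)^2\le16\gamma_i ,$$
where $\mathbb E$ averages over the variables we fixed.

For a law $\mu$ of such a pair, let $\bar\mu$ be obtained by replacing the second component with an independent uniform symbol. Then $\mu\le q\bar\mu$ and $s_i=\mathbb E\,\mathrm D(\mu_a\|\bar\mu_a)$. The triangle inequality gives
$$\mathrm h(\mu_a,\bar\mu_a)\le2\,\mathrm h(\mu_a,\nu_a)+\mathrm h(\nu_a,\bar\nu_a).$$
By (III),
$$s_i\le(2+\beta)\bigl(128\gamma_i+2\,\mathbb E\,\mathrm D(\nu_a\|\bar\nu_a)\bigr).$$

By $(*)$, $\mathbb E\,\mathrm D(\nu_a\|\bar\nu_a)$ is at most the average of $\beta-H(X_a\mid Z,X_{<l},X_{D_{\ge l}})$ over the pool positions $a\notin Z_l$. Any $g$ such positions, together with $D_{\ge l}$, have surplus $0$. By Lemma 2.1 and subadditivity, this average is at most $\Delta\beta/g$.

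Substituting in (14) gives $\delta_{l-1}\le C\beta\,(I_l+m\Delta\beta/g)$. Equivalently,
$$\delta_l\le\Bigl(1-\frac1{C\beta}\Bigr)\delta_{l-1}+\frac{m\Delta\beta}g .$$
Since $\delta_0\le|S|\beta$, for large $C_1$ we obtain
$$\delta_p\le|S|\beta\,e^{-p/(C\beta)}+\frac{Cm\Delta\beta^2}g\le\frac{Cb}{C_1\beta^2}. \tag{15}$$

*Step 3: the last frame.* Put $j=\lfloor b\ln2/\beta\rfloor\ge b/(2\beta)$. For a value of $X$ and $y\in\Sigma^S$, let $\psi_X(y)$ be the largest number of agreements on $S$ between $y$ and a continuation of $X$. This function of $y$ is $1$-Lipschitz.

Fix $X$, and let $f$ be the average of its densities $f_{F\cup A}$ over all $(b+j)$-subsets $A$ of the pool. Under the uniform law $\upsilon$ on $\Sigma^S$, we have $\mathbb E_\upsilon f=1$. By Lemma 2.1,
$$\mathbb E_\upsilon f_{F\cup A}f_{F\cup A'}=\mathbb E_\upsilon f_{F\cup(A\cap A')}^2\le q^{\Delta+\max\{0,\,|A\cap A'|-b\}} .$$
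Two random such sets share at least $b$ positions with probability at most $\binom{2b}b8^{-b}\le2^{-b}\le q^{-j}$. Hence $\mathbb E_\upsilon f^2\le2q^\Delta$.

The support of $f$ therefore has measure at least $1/(2q^\Delta)$, and on it $\psi_X\ge|F|+b+j$. Apply (II) first to the uniform law on this support, and then to the law of $Y_S$ given $X$. With (15), for large $C_1$,
$$\mathbb E\,\psi_X(Y_S)\ge|F|+b+j-\sqrt{|S|\ln(2q^\Delta)/2}-\sqrt{|S|\delta_p/2}\ge|F|+b+j/2. \tag{16}$$

Let $T_0$ be the number of blocks in the first $p$ frames, so that $|D|=kT_0-pg$. The probability that $X$ is a prefix of $Y$ is at most $q^{|D|-kT_0}=q^{-pg}$.

Otherwise $X$ and $Y$ first differ in some block $i<T_0$. At most $ki$ positions of $D$ precede that block. The defect condition, applied to $Y$ and the best continuation of $X$, then gives $\psi_X(Y_S)\le|F|+b+pg+\Delta$. So (16) implies
$$j/2\le pg+\Delta+|S|q^{-pg}\le2pg+1 .$$
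This contradicts $j\ge5pg$. ∎

**Corollary 6.2.** *For large $q$, no $(n,k)$ tree code of length at least $(\ln q)^8$ has gap at most $(\ln q)^{-8}$.*

*Proof.* Its first $\lfloor\beta^8/2\rfloor$ blocks would have defect at most $1$. ∎

**Remark 6.3.** The result also covers the model of [8], with one output symbol per step, when the input alphabet has $q^{k/n}$ elements. Suppose the relative distance is at least $1-k/n-\beta^{-8}/n$. Grouping $n$ steps into a block gives an $(n,k)$ tree code whose first $\lfloor\beta^8/2\rfloor$ blocks have defect at most $n+1$. For large $q$, Theorem 6.1 excludes this. □

## VII. Comparison between block codes and convolutional codes

For completeness we include the classical random coding bound (see [21], [9]).

**Proposition 7.1.** *Let $\varepsilon=(n+2)/\log_2q<n-k$. For every $T$ there is a convolutional code over $\mathbb F_q$ whose first $T$ blocks have gap at most $\varepsilon$.*

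*Proof.* Choose $G_0,\dots,G_{T-1}$ uniformly and independently. For an input with nonzero first block, the first $\ell$ output blocks are uniform. They contain more than $(k+\varepsilon)\ell$ zeros with probability at most $2^{n\ell}q^{-(k+\varepsilon)\ell}$. Summing over inputs and over $\ell$ gives at most $\sum_{\ell\ge1}4^{-\ell}<1$. For a choice that avoids all these events, the case $\ell=1$ shows that $G_0$ has full rank. ∎

**Corollary 7.2.** *Let $q_{\rm lin}(\varepsilon)$ be the least field size for which linear $(n,k)$ tree codes of every length have gap at most $\varepsilon$. Let $q_{\rm all}(\varepsilon)$ be the least alphabet size when nonlinear codes are allowed. As $\varepsilon\to0$,*
$$\Omega\Bigl(\frac1{\varepsilon\ln(1/\varepsilon)}\Bigr)\le\ln q_{\rm lin}(\varepsilon)\le O\Bigl(\frac1\varepsilon\Bigr),\qquad \ln q_{\rm all}(\varepsilon)\ge\varepsilon^{-1/8}.$$

*Proof.* Extending scalars preserves the gap of a linear code, because the existence of a codeword with prescribed zeros and prescribed first nonzero block is a rank condition. Interleaving several copies of any tree code preserves its gap as well. So Theorem 3.1 and Corollary 6.2 give a positive lower bound on the gap for every fixed $q$, and $q$ must be large when $\varepsilon$ is small. The bounds now follow from those two results and Proposition 7.1. ∎

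For square $q$ there are arbitrarily long block codes of rate $k/n$ and relative distance at least $1-k/n-1/(\sqrt q-1)-o(1)$ [14]. Measured as a fraction of erased symbols, a block code therefore loses $O(q^{-1/2})$ against the Singleton bound. A linear code that must serve windows of all lengths up to $(\ln q)^7$ loses $(\ln q)^{-1+o(1)}$, and by Proposition 7.1 this loss is attained.

## VIII. Conclusions

For fixed $n$ and $k$ and large fields, random convolutional codes have the smallest possible gap among all linear codes, up to a factor $O(\ln\ln q)$. Time variation and unbounded memory cannot improve on them by more than this factor. No tree code, linear or not, has a gap that decreases polynomially in $q$.

The results fall short of a complete answer in three respects. The factor $\ln\ln q$ in Theorem 3.1, which comes from the ratio $K/w$, may be unnecessary. The bound for nonlinear codes does not match the random coding bound. Finally, the minimum field size of codes that are exactly MDP is not determined here. The constants in the proofs are very large, so the bounds are asymptotic statements and not estimates for practical packet sizes.
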